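# A short proof of the cohomological lift from Sp(2g) to PGL(2g+1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Weselmann's theorem on the lift to $\mathrm{PGL}_{2g+1}$ of the discrete cohomology of $\mathrm{Sp}_{2g}$, and of its converse. We compare two unstabilized trace formulas, using a real test function supported on regular elliptic elements. No singular, weighted or boundary term occurs on the geometric side, and there is no induction on $g$.

## 1. The theorem

Let $g\ge1$, $N=2g+1$, $H=\mathrm{Sp}_{2g}$ and $G=\mathrm{PGL}_N$, over $\mathbb Q$. Let $V$ be the irreducible algebraic representation of $H$ of highest weight $\chi_1\ge\dots\ge\chi_g\ge0$. Its infinitesimal character is the set of $N$ distinct integers
$$\Sigma=\{0\}\cup\{\pm(\chi_j+g+1-j):1\le j\le g\}.$$
For irreducible representations $\pi$ of $H(\mathbb R)$ and $\tau_f$ of $H(\mathbb A_f)$, put
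$$\mathrm{EP}(\pi)=\sum_i(-1)^i\dim H^i(\mathfrak{sp}_{2g},U(g);\pi\otimes V),\qquad e(\tau_f)=\sum_\pi m_{\rm disc}(\pi\otimes\tau_f)\,\mathrm{EP}(\pi).$$
Thus $e(\tau_f)$ is the multiplicity of $\tau_f$ in the alternating sum of the cohomology of $L^2_{\rm disc}(H(\mathbb Q)\backslash H(\mathbb A))\otimes V$.

A *characteristic set* is a finite nonempty set $\Sigma'=-\Sigma'$ contained in $\mathbb Z$ or in $\frac12+\mathbb Z$. It is *$n$-admissible* if distinct elements differ by at least $n$. Put $\Sigma'[n]=\Sigma'+\{\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2\}$. For a unitary cuspidal representation $\rho$ of $\mathrm{GL}_m(\mathbb A)$, let $\rho[n]$ be the Langlands quotient of $\rho|\cdot|^{(n-1)/2}\times\dots\times\rho|\cdot|^{(1-n)/2}$.

For $d\in\mathbb Q^\times/\mathbb Q^{\times2}$, let $\chi_d$ be the associated quadratic character. Let $\mathrm{SO}^d_{2k}$ be the quasi-split form with splitting field $\mathbb Q(\sqrt d)$. There are three types of characteristic set.

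| Type | $\Sigma'$ | Linear group | Classical group | Conditions |
|---|---|---|---|---|
| $B_k$ | $2k$ elements of $\frac12+\mathbb Z$ | $\mathrm{GL}_{2k}$ | $\mathrm{SO}_{2k+1}$ | $n$ even, $d=1$, $\rho=\pi$ |
| $C_k$ | $2k+1$ integers | $\mathrm{PGL}_{2k+1}$ | $\mathrm{Sp}_{2k}$ | $n$ odd, $\rho=\pi\otimes\chi_d$ |
| $D_k$ | $2k$ integers | $\mathrm{GL}_{2k}$ | $\mathrm{SO}^d_{2k}$ | $n$ odd, $(-1)^kd>0$, $\rho=\pi$ |

A representation $\pi$ of $\mathrm{GL}_m(\mathbb A)$ is *cohomological of type $\Sigma'$* if $\pi_\infty|\det|^{-w/2}$ has nonzero $(\mathfrak{gl}_m,\mathrm{SO}(m)\mathbb R_{>0})$-cohomology with coefficients in the algebraic representation of infinitesimal character $\Sigma'+w/2$. Here $w=0$ in types $B$ and $C$, and $w$ runs over all odd integers in type $D$.

A *$\Sigma$-family* is a family $(\Sigma_i,n_i,d_i,\pi_i,\pi_i')_{1\le i\le r}$ with the following properties.

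1. $\Sigma_i$ is an $n_i$-admissible characteristic set, and $\Sigma=\bigsqcup_i\Sigma_i[n_i]$.
2. $\pi_i$ is a cuspidal representation of the linear group, cohomological of type $\Sigma_i$.
3. $\pi_i'$ is a globally generic cuspidal representation of the classical group. It lifts to $\pi_i$ at $\infty$ and at almost all primes.
4. The conditions in the table hold; they define $\rho_i$. The central character of $\rho_i$ is $\chi_{d_i}$, and $\prod_i d_i=1$.

These are Weselmann's families of octuples, since $\Sigma_i$ and $d_i$ determine the type and the two groups.

**Theorem** ([We2, Theorems 5.3 and 5.4]).

(a) *If $e(\tau_f)\ne0$, there is a $\Sigma$-family such that $\tau_f$ lifts at almost all primes to $\rho_1[n_1]\times\dots\times\rho_r[n_r]$.*

(b) *Every $\Sigma$-family arises in this way from some $\tau_f$ with $e(\tau_f)\neq0$.*

Part (a) is the main theorem of [We2]. By property 1, exactly one index $i_0$ has type $C$, and $g=\sum_i k_in_i+(n_{i_0}-1)/2$. The last term is missing from the formula printed in [We2]; the trivial representation shows that it is needed.

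### Known proofs

Weselmann starts from his stabilized twisted topological trace formula [We1], which compares the full cohomology of the two groups. He then extracts the discrete part. This uses Franke's spectral sequence for both groups, Kostant's theorem, and an induction on $g$ organized by partitions.

The other route is Arthur's classification [A], completed in [AGIKMS], which covers the whole discrete spectrum. Shin [Sh] isolated the shorter part of that argument which gives the weak lift. Both use the stabilization of the twisted trace formula [MW2]. They therefore need the twisted weighted fundamental lemma, whose missing cases are proved in a recent preprint of Halleck-Dubé [HD].

Cai, Friedberg and Kaplan [CFK] obtain a weak lift of every cuspidal representation from the converse theorem. That result does not give the shape asserted in (a).

### What is new

The theorem is known; the contribution is the proof. It rests on two observations.

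* If the real test function is supported on regular elliptic elements and its orbital integrals are constant on stable classes, the two geometric sides agree by class field theory.
* Such a function cannot isolate an infinitesimal character, but it does not have to. The Hecke eigenvalues already determine the infinitesimal character, through the functional equation of the standard $L$-function.

Compared with [A] and [Sh], this removes the invariant trace formula, both stabilizations, the weighted fundamental lemma and archimedean transfer. Compared with [We2], it removes all singular and boundary terms, Eisenstein cohomology, the volume computations and the induction. In their place we use the unstabilized analytic trace formula and the functional equation. No result of [We1] or [We2] is used.

Besides textbook representation theory [Kn, BW], part (a) uses five quoted results, stated below as Inputs 1–5. They are substantial, but the only global lifting result among them is generic descent. As in [We2], it serves only to attach the $\pi_i'$ once the lift has been constructed. The global comparison is proved here in full.

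Several devices are borrowed. Elliptic support comes from the Deligne–Kazhdan simple trace formula. Stabilizing by means of one place goes back to Kottwitz and Labesse [Lab], and is also used in [We1]. Separating atomic from continuous measures is Langlands' argument [La]. Recovering local data from a functional equation goes back to Jacquet and Langlands.

## 2. Conjugacy classes and test functions

Let $\theta(x)={}^tx^{-1}$ and $\tilde G=G\theta\subset G\rtimes\langle\theta\rangle$. Let $X$ be $H$ or $\tilde G$, and let $X^0$ be $H$ or $G$ accordingly. To each element of $X$ we attach a bilinear form $B$, an isometry $u$ of $B$, and a monic palindromic polynomial $P$ of degree $2g$.

* For $\gamma\in H$, the form $B$ is the symplectic form, $u=\gamma$, and $P$ is the characteristic polynomial of $u$.
* For $x\theta\in\tilde G$, put $B(v,w)=v\,x\,{}^tw$, which is defined up to a scalar. Conjugation by $G$ is change of basis. The matrix $u=x\,{}^tx^{-1}$ satisfies $B(v,w)=B(w,vu)$. Its characteristic polynomial is $(t-1)P(t)$.

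An element is *regular* if $P$ is separable; then $P(\pm1)\ne0$. For such a $P$ over a field $F$ of characteristic $0$, let $E=F[t]/(P)$, with involution $\bar t=t^{-1}$ and fixed algebra $E_0$. Put
$$T_P=\{z\in E^\times:z\bar z=1\},\qquad C_P(F)=E_0^\times/\{z\bar z:z\in E^\times\}.$$
We give volume $1$ to $X^0(\mathbb Z_p)$ and to the maximal compact subgroup of each $T_P(\mathbb Q_v)$. The following parametrization is standard; compare [Wa2].

**Lemma 1.** (i) *The $X^0(F)$-classes in $X(F)$ with polynomial $P$ are in bijection with $C_P(F)$, compatibly with extension of $F$. Each has centralizer $T_P$.*

(ii) *Let $F=\mathbb Q_p$ with $p$ odd, and let $P$ be integral with separable reduction. Then the orbital integral of $1_{X(\mathbb Z_p)}$ is $1$ on the trivial class and $0$ on the others.*

*Proof.* (i) Let $t$ act as $u$. For $H$, the underlying space is $E$, and
$$B(v,w)=\mathrm{Tr}_{E/F}\big(a(t-t^{-1})v\bar w\big),\qquad a\in E_0^\times.$$
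For $\tilde G$, the space is an orthogonal sum $E\oplus F$. We scale $B$ so that it is $\langle1\rangle$ on $F$. On $E$ it is $\mathrm{Tr}_{E/F}(\xi v\bar w)$ with $\xi=t\bar\xi$, so $\xi=a(1+t)$ with $a\in E_0^\times$. Modulo scalars, a similitude between two such forms is the identity on $F$, and so is an isometry.

In both cases every $a$ occurs. The isomorphisms are the multiplications by $z\in E^\times$, which change $a$ by $z\bar z$. This proves (i).

(ii) The integral counts the $T_P(F)$-orbits of $u$-stable self-dual lattices. For $\tilde G$, both lattices and forms are taken up to scalars. The ring $\mathbb Z_p[t]=\mathcal O_E$ is unramified, and $t\pm1$ are units. So a stable lattice is $z\mathcal O_E$, or $z\mathcal O_E\oplus\mathbb Z_p$ after scaling. It is self-dual exactly when $az\bar z$ is a unit. Every unit of $E_0$ is the norm of a unit, and (ii) follows. ∎

Let $SO_P(f)$ be the sum of the orbital integrals of $f$ over the classes with polynomial $P$. Functions $f\in C_c^\infty(H(\mathbb Q_p))$ and $\tilde f\in C_c^\infty(\tilde G(\mathbb Q_p))$ *match* if $SO_P(f)=SO_P(\tilde f)$ for all separable $P$. This is twisted endoscopic matching, because the transfer factor for this pair is $1$ [Wa2, §1.10].

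**Input 1 (local matching).** (i) *For every $p$, each function on either space has a matching function on the other.*

(ii) *For almost all $p$ and every spherical function $h$ on $G(\mathbb Q_p)$, the function $x\theta\mapsto h(x)$ matches $b(h)$. Here $b$ is the map of spherical Hecke algebras dual to $\mathrm{SO}_N(\mathbb C)\subset\mathrm{SL}_N(\mathbb C)$.*

Part (i) is the transfer theorem [N, Wa1] together with its surjectivity [A, Cor. 2.1.2]; see also [MW2, I.4.11]. That corollary concerns only orbital integrals and is independent of the classification. It passes from $\mathrm{GL}_N$ to $\mathrm{PGL}_N$ by integration over the centre. Part (ii) is the unweighted fundamental lemma [LMW].

**The real test function.** Call a real separable $P$, or an element with that polynomial, *elliptic* if its roots lie on the unit circle. The roots are then $e^{\pm i\alpha_j}$, with $\alpha$ in
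$$\Delta=\{0<\alpha_1<\dots<\alpha_g<\pi\}.$$
By Lemma 1 there are $2^g$ real classes with this polynomial. They are indexed by $\epsilon\in\{\pm1\}^g$, with block diagonal representatives
$$x_\epsilon(\alpha)=\mathrm{diag}\big(\mathrm{rot}(\epsilon_j\alpha_j)\big)\in H(\mathbb R),\qquad x_\epsilon(\alpha)=\mathrm{diag}\big(\epsilon_j\,\mathrm{rot}(\alpha_j/2),\,1\big)\theta\in\tilde G(\mathbb R),$$
where $\mathrm{rot}$ denotes a plane rotation. For fixed $\alpha$ and $X$, these elements are conjugate over $\mathbb C$. They have centralizer $T=\mathrm{SO}(2)^g$.

The map $(\epsilon,\alpha,yT)\mapsto yx_\epsilon(\alpha)y^{-1}$ is a diffeomorphism onto the open set of elliptic elements. Its Jacobian $j(\alpha)>0$ is a constant multiple of $|\det(1-\mathrm{Ad}\,x_\epsilon(\alpha))|$ on $\mathrm{Lie}\,X^0/\mathrm{Lie}\,T$. In particular it does not depend on $\epsilon$.

Fix $\beta\in C_c^\infty(X^0(\mathbb R)/T)$ of integral $1$. For $\phi\in C_c^\infty(\Delta)$, put
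$$f_\phi(yx_\epsilon(\alpha)y^{-1})=\phi(\alpha)\beta(y),$$
and put $f_\phi=0$ off the elliptic set. The orbital integral of $f_\phi$ at $x_\epsilon(\alpha)$ is $\phi(\alpha)$ for every $\epsilon$. If $\pi$ has character, or twisted character, $\Theta_\pi$, then
$$\operatorname{tr}\pi(f_\phi)=\int_\Delta\phi\,j\,\Theta^{\rm st}_\pi\,d\alpha,\qquad\text{where }\ \Theta_\pi^{\rm st}(\alpha)=\sum_\epsilon\Theta_\pi(x_\epsilon(\alpha)).\tag{1}$$

## 3. The comparison

For a Levi subgroup $M$ of $X^0$, let $W^X(M)$ be its normalizer in $X$ modulo $M$. Let $\Pi_2(M)$ be the set of discrete automorphic representations of $M$ that are trivial on the connected real split centre. These are unitary.

Arthur's non-invariant distribution $J^X(f)$ is defined by integrating the kernel $\sum_{\gamma\in X(\mathbb Q)}f(y^{-1}\gamma y)$, with correction terms, over $X^0(\mathbb Q)\backslash X^0(\mathbb A)$. The corrections involve only the values of $f$ on conjugates of $Q(\mathbb A)$, where $Q$ is a proper parabolic subgroup of $H$ or a proper parabolic subset of $\tilde G$.

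**Input 2 (spectral expansion).** *For $f\in C_c^\infty(X(\mathbb A))$ there is an absolutely convergent expansion*
$$J^X(f)=\sum_M\ \sum_{w\in W^X(M)}a_{M,w}\sum_{\substack{\sigma\in\Pi_2(M)\\ w\sigma\cong\sigma}}\ \int_{i(\mathfrak a_M^*)^w}\operatorname{tr}\big(\mathcal M_w(\lambda)\,I_{\sigma,w}(\lambda,f)\big)\,d\lambda.\tag{2}$$
*Here $M$ runs over conjugacy classes of Levi subgroups. The operator $I_{\sigma,w}(\lambda,f)$ is the action of $f$ on the representation induced from the $\sigma$-isotypic space twisted by $\lambda$, composed with the standard intertwining operator of $w$. The constants $a_{M,w}$ and the operators $\mathcal M_w(\lambda)$ do not depend on $f$. If $(\mathfrak a_M^*)^w=0$, then $\mathcal M_w=1$ and $a_{M,w}^{-1}=|W^{X^0}(M)|\,|\det(w-1)|$.*

For $H$ this is [FLM, Cor. 1]. For $\tilde G$ it is [LW, §14.3], and a complete proof of the absolute convergence is given in [MüW].

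**Proposition 2.** *Suppose that $f_p$ and $\tilde f_p$ match for all $p$, and are the characteristic functions of the integral points for almost all $p$. Then*
$$J^H\Big(f_\phi\otimes\bigotimes_p f_p\Big)=J^{\tilde G}\Big(f_\phi\otimes\bigotimes_p\tilde f_p\Big).$$

*Proof.* For an element of $Q(\mathbb R)$ with $Q$ proper, $u$ preserves a nonzero totally isotropic subspace. For an elliptic element, $B$ is nondegenerate on every $u$-stable real subspace, as the representatives $x_\epsilon(\alpha)$ show. So all correction terms vanish.

Hence $J^X$ is a finite sum over the rational classes with elliptic $P$. Each class contributes its adelic orbital integral times $\mathrm{vol}(T_P(\mathbb Q)\backslash T_P(\mathbb A))$.

For such a $P$, the algebra $E$ is a product of CM fields, say $s(P)$ of them. Class field theory for quadratic extensions gives an exact sequence
$$1\to C_P(\mathbb Q)\to\bigoplus_vC_P(\mathbb Q_v)\to\{\pm1\}^{s(P)}\to1.$$
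The summand $C_P(\mathbb R)=\{\pm1\}^g$ already maps onto the last group. Therefore $C_P(\mathbb Q)\to\bigoplus_{p<\infty}C_P(\mathbb Q_p)$ is surjective, with kernel of order $2^{g-s(P)}$.

The real orbital integral has the same value $\phi(P)$ on every class. By Lemma 1,
$$J^H=\sum_{P\text{ elliptic}}2^{g-s(P)}\,\mathrm{vol}\big(T_P(\mathbb Q)\backslash T_P(\mathbb A)\big)\,\phi(P)\prod_pSO_P(f_p).$$
The same formula holds for $J^{\tilde G}$ with $\tilde f_p$ in place of $f_p$. ∎

The dual group of each $M$ lies in $\mathrm{SL}_N(\mathbb C)$. So the Satake parameters $c_p(\sigma)$ and the infinitesimal character $\Sigma(\sigma)$ are multisets of $N$ complex numbers.

Let $S$ be a finite set of primes outside which Input 1(ii) holds. For $\sigma$ unramified outside $S$, write $c(\sigma)=(c_p(\sigma))_{p\notin S}$. Evaluate (2) at $f_\phi\otimes f_S\otimes\bigotimes_{p\notin S}1_{X(\mathbb Z_p)}$. Define $J^X_c(\phi,f_S)$ to be the sum of the terms with $(\mathfrak a_M^*)^w=0$ and $c(\sigma)=c$.

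**Proposition 3.** *If $f_p$ and $\tilde f_p$ match for $p\in S$, then $J^H_c(\phi,f_S)=J_c^{\tilde G}(\phi,\tilde f_S)$ for every $c$.*

*Proof.* The Satake parameters of unitary spherical representations of $H(\mathbb Q_p)$ and $G(\mathbb Q_p)$ are bounded and satisfy $\bar c_p=c_p^{-1}$. Let $\Omega_p$ be the closure of the set of these parameters. Then $\Omega=\prod_{p\notin S}\Omega_p$ is compact and metrizable.

The Satake transforms $\hat h$ of spherical functions $h$ on $G$ away from $S$ form a unital algebra of functions on $\Omega$. This algebra separates points and is closed under complex conjugation. By Stone–Weierstrass it is dense in $C(\Omega)$.

Away from $S$, use the test function $h$ on $\tilde G$ and $b(h)$ on $H$. This multiplies the integrand of (2) by $\hat h(c(\sigma_\lambda))$. By absolute convergence, (2) becomes $\int_\Omega\hat h\,d\mu^X$ for a finite complex measure $\mu^X$ independent of $h$. Proposition 2 and density give $\mu^H=\mu^{\tilde G}$.

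The map $\lambda\mapsto c(\sigma_\lambda)$ has countable fibres. So an integral of positive dimension in (2) gives no mass to any point. Hence $\mu^X(\{c\})=J^X_c$. ∎

## 4. The infinitesimal character

Let $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. For $\delta\in\{0,1\}$, put $\gamma_\delta(s)=\Gamma_{\mathbb R}(1-s+\delta)/\Gamma_{\mathbb R}(s+\delta)$.

**Input 3 (functional equation).** *Let $\sigma$ be a cuspidal representation of $\mathrm{GL}_m$ or $\mathrm{Sp}_{2k}$, and let $S$ be large. Its partial standard $L$-function is meromorphic, and*
$$\frac{L^S(s,c(\sigma))}{L^S(1-s,c(\sigma)^{-1})}=\prod_{a\in\Sigma(\sigma)}\gamma_{\delta_a}(s+a)\prod_{p\in S}R_p(p^{-s})\tag{3}$$
*for some $\delta_a\in\{0,1\}$ and some nonzero rational functions $R_p$.*

See [GJ] and [LR, Theorem 4]. The form of the real factor follows from the multiplicativity of $\gamma$-factors, after embedding $\sigma_\infty$ in a principal series. Multiplying over the cuspidal support, we see that (3) holds for every $\sigma\in\Pi_2(M)$.

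**Lemma 4.** *Let $\sigma\in\Pi_2(M)$ and $\sigma'\in\Pi_2(M')$, where each of $M,M'$ is a Levi subgroup of $H$ or $G$. If $c_p(\sigma)=c_p(\sigma')$ for almost all $p$, then $\Sigma(\sigma)=\Sigma(\sigma')$.*

*Proof.* Put
$$R(s)=\prod_{a\in\Sigma(\sigma)}(s+a)\Big/\prod_{a\in\Sigma(\sigma')}(s+a).$$
For both values of $\delta$ we have $\gamma_\delta(s)/\gamma_\delta(s+2)=-s(s+1)/4\pi^2$. Compare (3) for $\sigma$ and $\sigma'$, at $s$ and at $s+2$. This shows that $R(s)R(s+1)$ is a finite product of rational functions of the $p^{-s}$.

As $s\to+\infty$, such a product has the form $Aq^s(1+O(2^{-s}))$ with $q>0$. Since $R(s)\to1$, we get $A=q=1$. A rational function of the form $1+O(2^{-s})$ is identically $1$. So $R(s)R(s+1)=1$. Then $R$ has period $2$, and hence $R=1$. ∎

The infinitesimal character of an irreducible unitary representation of $\mathrm{GL}_m(\mathbb R)$ is stable under $a\mapsto-\bar a$. Therefore:

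$(*)$ *If that infinitesimal character is real, it is stable under $a\mapsto -a$.*

A general linear factor of a Levi subgroup of $H$ contributes both its infinitesimal character and the negative of it. Since $\Sigma$ is real and has no repetitions, $(*)$ gives:

$(**)$ *No representation of $H(\mathbb R)$ unitarily induced from a proper Levi subgroup has infinitesimal character $\Sigma$.*

Let $\Theta_V(\alpha)$ be the character of $V$ at $x_\epsilon(\alpha)$. The next lemma is well known.

**Lemma 5.** *If a finite length representation $\pi$ of $H(\mathbb R)$ has infinitesimal character $\Sigma$, then $\Theta_\pi^{\rm st}=\mathrm{EP}(\pi)\,\Theta_V$.*

*Proof.* Both sides are additive in $\pi$. By the Langlands classification and $(**)$, it suffices to treat properly induced representations and discrete series.

Suppose $\pi$ is induced from $\pi_M$, with $M\neq H$. Its character vanishes on elliptic elements. Write $\mathfrak{sp}_{2g}=\mathfrak k\oplus\mathfrak p$ and $K=U(g)$. By Frobenius reciprocity,
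$$\mathrm{EP}(\pi)=\sum_i(-1)^i\dim\mathrm{Hom}_{K\cap M}(\wedge^i\mathfrak p,\pi_M\otimes V).$$
This is $0$, because $K\cap M$ fixes a nonzero vector of $\mathfrak p$.

Suppose $\pi$ is a discrete series, and put $q=g(g+1)/2$. The sign changes $\epsilon$ represent the Weyl group of $H$ modulo that of $K$. Summing Harish-Chandra's character formula over them gives $(-1)^q$ times Weyl's formula for $\Theta_V$. Also $\mathrm{EP}(\pi)=(-1)^q$ by [BW, II.5]. ∎

**Proposition 6.** *Suppose $c=c(\sigma)$ for some $\sigma$ as in Lemma 4 with $\Sigma(\sigma)=\Sigma$. Then*
$$J^H_c(\phi,f_S)=\Big(\int_\Delta\phi\,j\,\Theta_V\,d\alpha\Big)\sum_{c(\tau_f)=c}e(\tau_f)\operatorname{tr}\tau_S(f_S).\tag{4}$$

*Proof.* By Lemma 4, every term of $J_c^H$ has infinitesimal character $\Sigma$. By $(**)$, only $M=H$ occurs, so $J_c^H$ is a trace on the discrete spectrum. It is a finite sum, since the level and the infinitesimal character are fixed. Now apply (1) and Lemma 5. ∎

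## 5. Proof of the main theorem

For $0<a\in\frac12\mathbb Z$, let $I_a$ be the representation of $W_{\mathbb R}$ induced from $z\mapsto(z/|z|)^{2a}$. It is irreducible. For $a\notin\mathbb Z$ it is symplectic. For $a\in\mathbb Z$ it is orthogonal, with determinant $\mathrm{sgn}$.

**Input 4 (general linear groups).** (i) *The discrete spectrum of a general linear group consists of the $\rho[n]$, each with multiplicity one* [MW1].

(ii) *Almost all Satake parameters of $\rho_1[n_1]\times\dots\times\rho_r[n_r]$ determine the pairs $(\rho_i,n_i)$ up to order* [JS, Theorem 4.4].

(iii) *Let $\rho$ be unitary cuspidal, with infinitesimal character a characteristic set $\Sigma'$. Then $\rho$ is cohomological of type $\Sigma'$. Its real parameter is $\bigoplus_{0<a\in\Sigma'}I_a$, plus a character if $0\in\Sigma'$* [Cl, Lemmes 3.14 and 4.9].

**Input 5 (generic descent).** *Let $\pi$ be a self-dual cuspidal representation of $\mathrm{GL}_m$ with central character $\chi_d$, where $d=1$ if $m$ is odd. Then $\pi$ is the lift, at $\infty$ and at almost all primes, of a globally generic cuspidal representation of a classical group. This group is $\mathrm{Sp}_{m-1}$ if $m$ is odd, and $\mathrm{SO}_{m+1}$ or $\mathrm{SO}_m^d$ if $m$ is even.*

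See [GRS, CKPS, CPS]. The case of the torus $\mathrm{SO}_2^d$ follows from the dihedral criterion of [LL].

*Proof of (a).* Let $e(\tau_f)\ne0$. Enlarge $S$ so that $\tau_f$ is unramified outside $S$, and put $c=c(\tau_f)$. Some discrete representation $\pi\otimes\tau_f$ has $\mathrm{EP}(\pi)\ne0$. By Wigner's lemma it has infinitesimal character $\Sigma$. So (4) applies.

**The lift.** Fix a level at $S$ at which $\tau_S$ has nonzero fixed vectors. Only finitely many terms of (4) have this level. By linear independence of characters, there is $f_S=\bigotimes_{p\in S}f_p$ for which the sum in (4) is nonzero. Choose $\phi$ so that the integral in (4) is nonzero, and choose matching functions $\tilde f_p$.

By Proposition 3, $J^{\tilde G}_c(\phi,\tilde f_S)\ne0$. So there are a Levi subgroup $M$ of $G$, an element $w\in W^{\tilde G}(M)$, and
$$\sigma=\sigma_1\otimes\dots\otimes\sigma_r\in\Pi_2(M)\quad\text{with}\quad w\sigma\cong\sigma,\quad c(\sigma)=c.$$
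By Input 4(i), $\sigma_i=\rho_i[n_i]$. Thus $\tau_f$ lifts to $\rho_1[n_1]\times\dots\times\rho_r[n_r]$.

**Its shape.** By Lemma 4, the $\Sigma(\sigma_i)$ form a partition of $\Sigma$. By $(*)$, each of them is symmetric. The relation $w\sigma\cong\sigma$ says that each $\sigma_i^\vee$ is some $\sigma_l$. Then $\Sigma(\sigma_l)=-\Sigma(\sigma_i)=\Sigma(\sigma_i)$, which forces $l=i$. By Input 4(ii), $\rho_i$ is self-dual. Write its central character as $\chi_{d_i}$.

Let $\Sigma_i$ be the infinitesimal character of $\rho_i$. It is symmetric, and the multiset $\Sigma_i[n_i]=\Sigma(\sigma_i)$ consists of distinct integers. So $\Sigma_i$ is an $n_i$-admissible characteristic set, and it has type $B$ exactly when $n_i$ is even. This gives property 1 and the parity conditions.

**The classical groups.** In type $C$, put $\pi_i=\rho_i\otimes\chi_{d_i}$, which has trivial central character. In the other types, put $\pi_i=\rho_i$. Input 4(iii) gives property 2, and Input 5 gives $\pi_i'$.

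In types $B$ and $D$, the real place determines the group, as Weselmann observed. Indeed, the summands $I_a$ of the real parameter are distinct, irreducible and self-dual. So an invariant nondegenerate form on their sum is nondegenerate on each of them. The form is therefore alternating in type $B$ and symmetric in type $D$. This is property 3.

In type $B$ the Satake parameters are symplectic, so $d_i=1$. In type $D_k$ the real parameter has determinant $\mathrm{sgn}^k$, so $(-1)^kd_i>0$. Finally, $\prod_i\chi_{d_i}^{n_i}=1$ because $M\subset\mathrm{PGL}_N$. Since $d_i=1$ whenever $n_i$ is even, $\prod_id_i=1$. This is property 4. ∎

## 6. The converse

Part (b) needs one more fact at the real place. The use of the Lefschetz number of the Cartan involution follows [RS] and [We2].

**Lemma 7.** *Let $\Pi$ be an irreducible unitary representation of $G(\mathbb R)=\mathrm{SL}_N(\mathbb R)$ with infinitesimal character $\Sigma$, extended to $G(\mathbb R)\rtimes\langle\theta\rangle$. Then $\Theta_\Pi^{\rm st}$ is not identically zero.*

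*Proof.* Let $U$ be the algebraic representation of $G$ with infinitesimal character $\Sigma$, extended to $G(\mathbb C)\rtimes\langle\theta\rangle$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and $K=\mathrm{SO}(N)$. Then $\theta$ centralizes $K$ and acts as $-1$ on $\mathfrak p$. Put
$$\Lambda=\sum_i(-1)^i\operatorname{tr}\big(\theta\mid\mathrm{Hom}_K(\wedge^i\mathfrak p\otimes U,\Pi)\big).$$

*Step 1: $\Lambda\ne0$.* By [SR], an irreducible unitary representation with the infinitesimal character of $U$ is a module $A_{\mathfrak q}(\lambda)$. Here $\mathfrak q=\mathfrak l\oplus\mathfrak u$ is the sum of the nonnegative eigenspaces of some $\xi\in i\,\mathrm{Lie}\,T$, and $U^{\mathfrak u}$ is a line of weight $\lambda$.

By [VZ, §§5–6], the $K$-type of highest weight $\mu=\lambda+2\rho(\mathfrak u\cap\mathfrak p)$ occurs once in $\Pi$. The highest weight of every other $K$-type of $\Pi$ takes a larger value at $\xi$.

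The largest eigenvalue of $\xi$ on $\wedge\mathfrak p\otimes U$ is $\mu(\xi)$, and its eigenspace lies in $\wedge\mathfrak p\otimes U^{\mathfrak u}$. So $\mu$ is the only possible common $K$-type. It does occur, generated by $\wedge^{\rm top}(\mathfrak u\cap\mathfrak p)\otimes U^{\mathfrak u}$.

Now $\theta$ acts by a sign on $U^{\mathfrak u}$ and by a sign on the $K$-type $\mu$ of $\Pi$. So it acts on the $i$-th Hom space by $(-1)^i$ times a sign independent of $i$. There is no cancellation, and $\Lambda\ne0$.

*Step 2: $\Lambda$ is an integral of $\Theta_\Pi^{\rm st}$.* Consider the virtual $K\times\langle\theta\rangle$-module $Y=\sum_i(-1)^i\,\Pi\otimes\wedge^i\mathfrak p$. It is the Euler characteristic of the Koszul complex of the finitely generated $\mathrm{Sym}(\mathfrak p)$-module $\mathrm{gr}\,\Pi$. So it is finite-dimensional, and
$$\Lambda=\int_K\Theta_Y(k\theta)\,\Theta_{U^*}(k\theta)\,dk.$$

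On regular elements $\Theta_\Pi$ is an analytic function [Bo], and it agrees there with the $K\times\langle\theta\rangle$-character of $\Pi$. To see the agreement, take $\psi\in C^\infty(K\theta)$ with regular support. The functions $\operatorname{tr}(\Pi(y)\Pi(\psi))$ and $\int_K\psi(k\theta)\Theta_\Pi(yk\theta)\,dk$ are continuous near $y=1$ and equal as distributions. So they agree at $y=1$.

Thus $\Theta_Y(x)=\Theta_\Pi(x)\det(1-\mathrm{Ad}\,x\mid\mathfrak p)$ for regular $x\in K\theta$. The $x_\epsilon(\alpha)$ represent the regular $K$-classes in $K\theta$, each once. Weyl's integration formula for $K$ now gives
$$\Lambda=\mathrm{const}\cdot\int_\Delta j\,\Theta_{U^*}\,\Theta^{\rm st}_\Pi\,d\alpha,$$
because $\Theta_{U^*}(x_\epsilon(\alpha))$ does not depend on $\epsilon$. With Step 1, this proves the lemma. ∎

*Proof of (b).* Take a $\Sigma$-family. The $\rho_i$ are self-dual, by property 3 and strong multiplicity one. By property 4, $\sigma=\bigotimes_i\rho_i[n_i]$ lies in $\Pi_2(M)$ for a Levi subgroup $M$ of $G$. By properties 1 and 2, $\Sigma(\sigma)=\Sigma$.

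Let $\Pi$ be the induced representation. It is irreducible, since unitary induction on general linear groups preserves irreducibility [Be, V]. Enlarge $S$ so that $\Pi$ is unramified outside $S$, and put $c=c(\sigma)$.

By Input 4, the terms of $J_c^{\tilde G}$ come only from the $W^G(M)$-conjugates of $\sigma$. The factors of $\sigma$ are distinct and self-dual. So there are $|W^G(M)|$ conjugates, and each is fixed by exactly one $w$, namely $\theta$. This element acts as $-1$ on $\mathfrak a_M^*$. The terms are equal, by the functional equation of intertwining operators. Hence $J_c^{\tilde G}$ is $2^{1-r}$ times a twisted trace of $\Pi$.

That trace is a product of local twisted traces. Choose $\tilde f_p$ with nonzero trace for $p\in S$, and choose matching functions $f_p$. By Lemma 7 and (1), choose $\phi$ with $\operatorname{tr}\Pi_\infty(f_\phi)\ne0$. Proposition 3 gives $J^H_c(\phi,f_S)\ne0$. By (4), some $\tau_f$ with $c(\tau_f)=c$ has $e(\tau_f)\neq0$. ∎
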